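\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\brho}{\breve{\rho}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\oJ}{\overline{J}}

\title{Short proofs and two corrections for load optimization\\
in a planar network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordenave and Torrisi considered $n$ uniform objects in an equilateral
triangle, to be shared among three bins, and stated a law of large numbers, a
central limit theorem and a large deviation principle for the optimal load and
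for the load of the nearest-bin allocation. We give short proofs. The central
limit theorem comes from one explicit transfer of objects around the three
bins, and the rate functions come from linear programming duality and the
convexity of entropy. Two of the published statements are false as printed.
The central limit theorem can fail when the cost vanishes along the cell
boundaries, and the upper branch of the rate function of the optimal load is
in general incorrect. We give counterexamples, the exact condition for the
first statement, and the correct formula for the second.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60F05, 60F10; secondary
90B18, 90C27.

\noindent\emph{Key words and phrases.} Euclidean optimization, load balancing,
central limit theorem, large deviations, linear programming duality.

\section{Introduction}\label{sec:int}

The subject of this paper is a planar allocation problem introduced by
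Bordenave and Torrisi \cite{BT}. Let $j=e^{2i\pi/3}$, and let
$\T\subset\mathbb{C}$ be an equilateral triangle of unit area, centered at
$0$, with vertices $B_1$, $B_2=jB_1$ and $B_3=jB_2$. Each vertex carries a
bin, and bin indices are read modulo $3$. There are $n$ objects, at
independent uniform positions $X_1,\ldots,X_n\in\T$. Given a measurable
function $c:\T\to[0,\infty)$ with $K:=\sup c<\infty$, placing an object
located at $x$ in bin $l$ costs $c_l(x)=c(j^{1-l}x)$. An allocation is a
matrix $A=(a_{kl})\in\{0,1\}^{n\times3}$ whose rows sum to $1$. Its load, and
the optimal load, are
\[
\rho_n(A)=\max_{1\le l\le3}\sum_{k=1}^na_{kl}c_l(X_k),
\qquad \rho_n=\min_A\rho_n(A).
\]
One may think of the objects as users of a wireless network and of the bins as
base stations. Then $\rho_n$ is the time needed to serve every user.

We write $\ell$ for Lebesgue measure on $\T$ and
\[
\T_l=\{x\in\T:|x-B_l|<|x-B_{l'}|\mbox{ for all }l'\ne l\}
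\]
for the Voronoi cells. Their union $\Omega$ has full measure, so we may
suppose that all objects lie in $\Omega$. The suboptimal load $\orho_n$ is the
load obtained by placing the objects of $\T_l$ in bin $l$. As in \cite{BT}, a
closer bin is assumed to be cheaper:
\begin{equation}\label{A:order}
|x-B_1|<|x-B_l|\quad\Longrightarrow\quad c_1(x)<c_l(x),
\qquad x\in\T,\ l=2,3.
\end{equation}
Put
\[
\gamma=\int_{\T_1}c(x)\,dx,\qquad \sigma^2=\int_{\T_1}c^2(x)\,dx.
\]
Our three theorems correspond, with the same numbers, to the three theorems of
\cite{BT}. The first is unchanged.

\begin{Theorem}\label{th:lln}
Under \eqref{A:order}, both $\rho_n/n$ and $\orho_n/n$ converge to $\gamma$
almost surely.
\end{Theorem}

The fluctuations depend on whether some objects can change bins at almost no
relative cost. The relevant condition is
\begin{equation}\label{A:tie}
\ell\bigl(\{x\in\T_1:\min(c_2(x),c_3(x))<(1+\varepsilon)c_1(x)\}\bigr)>0
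\qquad\mbox{for every }\varepsilon>0.
\end{equation}
Let $G,G_1,G_2,G_3$ be independent centered Gaussian variables, where $G$ has
variance $\sigma^2/3-\gamma^2$ and each $G_l$ has variance $\sigma^2$. Set
\[
N=\max_lG_l-\tfrac13(G_1+G_2+G_3),\qquad m=\E[N]=\E[\max_lG_l].
\]
Thus $m$ is a positive absolute constant times $\sigma$.

\begin{Theorem}\label{th:clt}
Assume \eqref{A:order}.
\begin{itemize}
\item[\rm(i)] If \eqref{A:tie} holds, then $m>0$,
\[
n^{-1/2}\bigl(\rho_n-n\gamma,\ \orho_n-n\gamma,\ \orho_n-\rho_n\bigr)
\stackrel{d}{\longrightarrow}(G,\ G+N,\ N),
\]
and $\E[\rho_n]=n\gamma+o(\sqrt n)$,
$\E[\orho_n]=n\gamma+m\sqrt n+o(\sqrt n)$.
\item[\rm(ii)] If \eqref{A:tie} fails and $\gamma>0$, then
$n^{-1/2}(\rho_n-n\gamma)$ does not converge in distribution to $G$, and the
lower limit of its mean is positive.
\end{itemize}
\end{Theorem}

If $\gamma=0$, both loads vanish almost surely and $m=0$. So \eqref{A:tie} is
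necessary and sufficient for the conclusion of \cite[Theorem 1.2]{BT}. Let $D$
be the union of the two closed segments separating $\T_1$ from $\T_2$ and
$\T_3$. In place of \eqref{A:tie}, the hypothesis of \cite{BT} is
\begin{equation}\label{A:sym}
c\mbox{ is symmetric about the line through $0$ and $B_1$, and Lipschitz
near }D.
\end{equation}
This implies \eqref{A:tie} unless $c$ vanishes identically on $D$. Indeed, by
symmetry there is then a point $x$ on the common side of $\T_1$ and $\T_2$
with $c(x)>0$. Its mirror image is $j^{-1}x$, so $c_2(x)=c_1(x)$, and
$c_2/c_1$ tends to $1$ at $x$. The proof of \cite[Proposition 3.1]{BT} uses a
positive lower bound on $c$ near $D$, which does not follow from the stated
hypotheses. Some such condition is needed: the Appendix gives a cost that
satisfies \eqref{A:order} and \eqref{A:sym} and falls under part (ii).

We turn to large deviation principles (LDPs), always at speed $n$; our
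terminology is that of \cite{DZ}. We assume that
\begin{equation}\label{A:cont}
c\mbox{ is continuous on }\T.
\end{equation}
Two more conditions of \cite{BT} serve here only to locate the points where
the rate functions are infinite:
\begin{gather}
c(B_1)<c(x)<c(0)\qquad\mbox{for }x\in\T_1\setminus\{B_1\},\label{A:ext}\\
L(x):=\frac{c_1c_2c_3}{c_1c_2+c_1c_3+c_2c_3}(x)<\frac{c(0)}3
<\int_{\T_2}c(z)\,dz\qquad\mbox{for }x\in\T\setminus\{0\}.\label{A:harm}
\end{gather}
Let $\Sigma=\{w\in[0,1]^3:w_1+w_2+w_3=1\}$. For $w\in\Sigma$ and
$\theta\in\R$, put $g_w=\min_lw_lc_l$ and
\[
\Lambda(\theta)=\log\Bigl(3\int_{\T_1}e^{\theta c}\,d\ell\Bigr),\quad
\oL(\theta)=\log\Bigl(\frac23+\int_{\T_1}e^{\theta c}\,d\ell\Bigr),\quad
\Lambda_w(\theta)=\log\int_{\T}e^{\theta g_w}\,d\ell.
\]
A star denotes the Fenchel--Legendre transform, as in
$\Lambda^*(y)=\sup_{\theta\in\R}(\theta y-\Lambda(\theta))$.

\begin{Theorem}\label{th:ldp}
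Assume \eqref{A:order} and \eqref{A:cont}.
\begin{itemize}
\item[\rm(i)] The sequence $\rho_n/n$ obeys an LDP with good rate function
\[
J(y)=\begin{cases}\Lambda^*(3y),&y\le\gamma,\\
\inf_{w\in\Sigma}\Lambda_w^*(y),&y>\gamma.\end{cases}
\]
\item[\rm(ii)] The sequence $\orho_n/n$ obeys an LDP with good rate function
\[
\oJ(y)=\begin{cases}\Lambda^*(3y),&y\le\gamma,\\
\oL{}^*(y),&y>\gamma.\end{cases}
\]
\item[\rm(iii)] Under \eqref{A:ext}, $J(y)=\oJ(y)=\infty$ for
$y\le c(B_1)/3$, and $\oJ(y)=\infty$ for $y\ge c(0)$. Under the first
inequality of \eqref{A:harm}, $J(y)=\infty$ for $y\ge c(0)/3$.
\end{itemize}
\end{Theorem}

Theorem 1.3 of \cite{BT} assumes \eqref{A:order},
\eqref{A:cont}--\eqref{A:harm} and that the level sets of $c$ are null. It
gives the same $\oJ$, and for $\rho_n/n$ it gives the rate function
\[
J_0(y)=\Lambda^*(3y)\quad\mbox{if }c(B_1)/3<y<c(0)/3,\qquad
J_0(y)=\infty\quad\mbox{otherwise}.
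\]
Hence Theorem \ref{th:ldp} recovers all of that statement except the value of
$J$ on $(\gamma,c(0)/3)$. There $J_0$ is the term $w=(\frac13,\frac13,\frac13)$
of our infimum, so the published formula is right exactly when equal weights
are optimal. The next result shows that they need not be, and records what
remains true.

\begin{Proposition}\label{prop:compare}
\mbox{}
\begin{itemize}
\item[\rm(i)] There is a cost with null level sets, satisfying all of
\eqref{A:order}--\eqref{A:harm}, for which $\rho_n/n$ does not obey the LDP
with rate function $J_0$.
\item[\rm(ii)] Under \eqref{A:order}, \eqref{A:cont} and \eqref{A:ext},
$\oJ(y)<J(y)$ for $\gamma<y<c(0)$.
\item[\rm(iii)] If \eqref{A:sym} holds as well, then $J(y)=\Lambda^*(3y)$ in a
neighborhood of $\gamma$.
\end{itemize}
\end{Proposition}

In particular, the qualitative finding of \cite{BT} stands: the optimal load
has a strictly lighter upper tail than the suboptimal one.

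Several ideas below are taken from \cite{BT}: the bounds \eqref{eq:sandwich}
and the resulting proof of Theorem \ref{th:lln}, the plan of reassigning
objects that lie near the cell boundaries, and the use of Sanov's theorem with
a fractional relaxation. In scheduling language, $\rho_n$ is the minimal
makespan on three unrelated machines. The rounding in Lemma \ref{le:dual} is
that of Potts \cite{Potts} and Lenstra, Shmoys and Tardos \cite{LST}. Dual
formulas of this kind are a classical tool for random integer programs; see
\cite{MRSV,GS} for the multiknapsack problem. Piersma and Romeijn \cite{PR}
found the almost sure growth rate of the makespan, and studied the deviations
from it, by empirical process methods. Central limit theorems for optimal
values can also be derived from a functional central limit theorem and the
delta method, as in Shapiro \cite{Shapiro}.

Our proof of Theorem \ref{th:clt} needs neither duality nor empirical
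processes. The recursive construction and the concentration estimates of
\cite{BT} are replaced by a single transfer, whose size is given by a formula.
In Theorem \ref{th:ldp}, the dual formula makes continuity of the load
functional immediate, and two convexity arguments replace the calculus of
variations. No result of \cite{BT} is used.

Section \ref{sec:path} contains the pathwise bounds and the proof of Theorem
\ref{th:lln}. Theorem \ref{th:clt} is proved in Section \ref{sec:clt}, and
Theorem \ref{th:ldp} in Section \ref{sec:ldp}, together with Proposition
\ref{prop:compare}(ii) and (iii). Section \ref{sec:ext} treats random costs.
The Appendix holds the proof of Lemma \ref{le:dual} and the two
counterexamples.

\section{Sample path bounds}\label{sec:path}

\subsection{Two estimates for the optimal load}

Define
\[
h_l=c_l\one_{\T_l},\qquad h=\tfrac13(h_1+h_2+h_3),\qquad
S_l=\sum_{k=1}^nh_l(X_k),\qquad \brho_n=\tfrac13(S_1+S_2+S_3).
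\]
The rotation $x\mapsto jx$ preserves $\ell$, permutes the $h_l$ cyclically and
fixes $h$. By \eqref{A:order} and this symmetry, bin $l$ is the unique
cheapest bin on $\T_l$. So the three bin loads of any allocation add up to at
least $3\brho_n$, and
\begin{equation}\label{eq:sandwich}
\brho_n\le\rho_n\le\orho_n=\max_lS_l.
\end{equation}
The second estimate is needed only for large deviations. Its short proof is in
the Appendix.

\begin{Lemma}\label{le:dual}
For all positions of the objects,
\[
0\le\rho_n-\max_{w\in\Sigma}\sum_{k=1}^ng_w(X_k)\le3K.
\]
\end{Lemma}

\subsection{Proof of Theorem \ref{th:lln}}

By the strong law, each $S_l/n$ tends to $\gamma$ almost surely. Apply
\eqref{eq:sandwich}.\qed

\section{Proof of Theorem \ref{th:clt}}\label{sec:clt}

Since $h_lh_{l'}=0$ for $l\ne l'$, the covariance of $h_l(X_1)$ and
$h_{l'}(X_1)$ is $\sigma^2\one_{\{l=l'\}}-\gamma^2$. The Gaussian vector with
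coordinates $G+G_l-\frac13(G_1+G_2+G_3)$ has the same covariance, so it is the
limit in distribution of $n^{-1/2}(S_l-n\gamma)_{1\le l\le3}$. Taking the
average and the maximum of the coordinates gives
\begin{equation}\label{eq:gauss}
n^{-1/2}(\brho_n-n\gamma,\ \orho_n-n\gamma)
\stackrel{d}{\longrightarrow}(G,\ G+N).
\end{equation}
The means converge too, because $\E[(S_l-n\gamma)^2]\le n\sigma^2$.

Assume \eqref{A:tie}. It forces $\sigma>0$, hence $m>0$. In view of
\eqref{eq:sandwich} and \eqref{eq:gauss}, all of part (i) follows once we show
that
\begin{equation}\label{eq:L1}
\E[\rho_n-\brho_n]=o(\sqrt n).
\end{equation}
Fix $\varepsilon\in(0,1]$ and put
\[
R_l=\{x\in\T_l:c_{l+1}(x)<(1+\varepsilon)c_l(x)\},\qquad
Z_l=\sum_{k:X_k\in R_l}c_l(X_k),\qquad
\Delta_n=\max_lS_l-\min_lS_l.
\]
By \eqref{A:tie}, after reversing the cyclic order of the bins if necessary,
the sets $R_l$ have positive area. We use the following deterministic fact,
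proved just below.

\begin{Proposition}\label{prop:transfer}
If $\min_lZ_l\ge\Delta_n$, then $\rho_n\le\brho_n+\varepsilon\Delta_n+2K$.
\end{Proposition}

Since $c_l>0$ on $R_l$, each $Z_l/n$ has a positive almost sure limit, whereas
$\Delta_n/n\to0$. Hence $p_n:=P(\min_lZ_l<\Delta_n)\to0$. On this exceptional
event we use the bound $\rho_n-\brho_n\le\Delta_n$, which follows from
\eqref{eq:sandwich}. As
$\E[\Delta_n^2]\le2\sum_l\E[(S_l-n\gamma)^2]\le6n\sigma^2$, the
Cauchy--Schwarz inequality yields
\[
\E[\rho_n-\brho_n]\le2K+(\varepsilon+\sqrt{p_n})\,\sigma\sqrt{6n}.
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ proves \eqref{eq:L1}, and
with it part (i).

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
The numbers $t_l=\frac13(\Delta_n+S_l-S_{l+1})$ satisfy
\[
0\le t_l\le\Delta_n\qquad\mbox{and}\qquad S_l-t_l+t_{l-1}=\brho_n.
\]
Start from the nearest-bin allocation. For each $l$, select objects of $R_l$
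one by one until their total $c_l$-cost is at least $t_l$. This is possible
because $Z_l\ge t_l$, and the selected total is at most $t_l+K$. Move these
objects to bin $l+1$. The load of bin $l$ is now at most
\[
S_l-t_l+(1+\varepsilon)(t_{l-1}+K)\le\brho_n+\varepsilon\Delta_n+2K.\qedhere
\]
\end{proof}

It remains to prove part (ii). Suppose that the set in \eqref{A:tie} is null
for some $\varepsilon>0$. Give weight $1+\varepsilon$ to one bin $l$ and
weight $1$ to the other two. For almost every position, the nearest bin still
has the least weighted cost. Adding up the weighted loads of an optimal
allocation gives $(3+\varepsilon)\rho_n\ge3\brho_n+\varepsilon S_l$ almost
surely. Since $l$ is arbitrary,
\[
\rho_n\ge\brho_n+\kappa(\orho_n-\brho_n),\qquad
\kappa=\varepsilon/(3+\varepsilon).
\]
After centering by $n\gamma$ and dividing by $\sqrt n$, the right-hand side
converges in distribution to $G+\kappa N$, and its mean tends to $\kappa m$.
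When $\gamma>0$, the variable $N$ is nonnegative, unbounded and independent of
$G$. So $\kappa m>0$ and $P(G+\kappa N>1)>P(G\ge1)$, which gives both
assertions.\qed

\section{Large deviation principles}\label{sec:ldp}

\subsection{Reduction to entropy minimization}

The set $\Omega$ is open in $\T$, hence Polish. Each $\T_l$ is open and closed
in $\Omega$, so by \eqref{A:cont} the functions $h_l$ and $g_w$ are bounded
and continuous on $\Omega$. Let $\mathcal{M}_1$ be the space of probability
measures on $\Omega$ with the weak topology. Write $\alpha(f)=\int f\,d\alpha$
and $\mu_n=\frac1n\sum_k\delta_{X_k}$. The relative entropy is
$H(\alpha)=\int\log(d\alpha/d\ell)\,d\alpha$ if $\alpha\ll\ell$, and
$H(\alpha)=\infty$ otherwise. It is convex and rotation invariant, and
$H(\ell)=0$.

We use three textbook facts.
\begin{itemize}
\item[(a)] If $F:\mathcal{M}_1\to\R$ is continuous, then $F(\mu_n)$ obeys an
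LDP with good rate function $I_F(y)=\inf\{H(\alpha):F(\alpha)=y\}$. This is
Sanov's theorem with the contraction principle
\cite[Theorems 6.2.10 and 4.2.1]{DZ}.
\item[(b)] If $F(\alpha)=\alpha(f)$ with $f$ bounded and continuous, then
$I_F$, which we also denote by $I_f$, is the Fenchel--Legendre transform of
$\theta\mapsto\log\ell(e^{\theta f})$. This is Cram\'er's theorem with the
uniqueness of rate functions \cite[Theorem 2.2.3 and Lemma 4.1.4]{DZ}.
\item[(c)] An LDP with good rate function is unaffected by a perturbation that
is bounded by a deterministic $O(1/n)$ \cite[Theorem 4.2.13]{DZ}.
\end{itemize}
By (b),
\begin{equation}\label{eq:cramer}
I_h(y)=\Lambda^*(3y),\qquad I_{h_l}=\oL{}^*,\qquad I_{g_w}=\Lambda_w^*.
\end{equation}
Now define
\[
\Phi(\alpha)=\max_{w\in\Sigma}\alpha(g_w),\qquad
\Psi(\alpha)=\max_l\alpha(h_l).
\]
Since $|g_w-g_{w'}|\le K\max_l|w_l-w'_l|$, the first maximum is attained, and
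it is approximated uniformly in $\alpha$ by maxima over finite subsets of
$\Sigma$. So $\Phi$ is continuous, as is $\Psi$. We have
$\orho_n/n=\Psi(\mu_n)$, and $|\rho_n/n-\Phi(\mu_n)|\le3K/n$ by Lemma
\ref{le:dual}. By (a) and (c), both LDPs hold, with $J=I_\Phi$ and
$\oJ=I_\Psi$.

\subsection{Proof of Theorem \ref{th:ldp}}

Two observations suffice to compute these functions. First, on $\Omega$ we
have $g_w\le\sum_lw_lh_l$, and $g_w=h$ for equal weights. Therefore
\begin{equation}\label{eq:order}
\alpha(h)\le\Phi(\alpha)\le\Psi(\alpha),
\qquad\mbox{with equalities if $\alpha$ is rotation invariant.}
\end{equation}
In particular $\ell(h)=\Phi(\ell)=\Psi(\ell)=\gamma$. Second, for continuous
$F$,
\begin{equation}\label{eq:segment}
I_F(y)\le H(\alpha)\qquad\mbox{whenever $y$ lies between $F(\ell)$ and
$F(\alpha)$.}
\end{equation}
Indeed, $F$ takes the value $y$ on the segment from $\ell$ to $\alpha$, and
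$H\le H(\alpha)$ on that segment by convexity. In Steps 1 and 2, $F$ is either
$\Phi$ or $\Psi$.

\subsubsection*{Step 1: The case $y\le\gamma$}

If $F(\alpha)=y$, then $\alpha(h)\le y\le\ell(h)$, so $I_h(y)\le H(\alpha)$ by
\eqref{eq:segment}. Conversely, if $\alpha(h)=y$, let $\beta$ be the average
of $\alpha$ and its two rotations. Then $F(\beta)=\beta(h)=y$ by
\eqref{eq:order}, so $I_F(y)\le H(\beta)\le H(\alpha)$. Taking infima over
$\alpha$ gives $I_F(y)=I_h(y)$.

\subsubsection*{Step 2: The case $y>\gamma$}

Write $F(\alpha)=\max_{f\in\mathcal{F}}\alpha(f)$, where $\mathcal{F}$ is
$\{g_w:w\in\Sigma\}$ or $\{h_1,h_2,h_3\}$. If $F(\alpha)=y$, then
$\alpha(f)=y$ for some $f\in\mathcal{F}$, so $I_f(y)\le H(\alpha)$.
Conversely, if $\alpha(f)=y$ with $f\in\mathcal{F}$, then
$F(\ell)\le y\le F(\alpha)$, so $I_F(y)\le H(\alpha)$ by \eqref{eq:segment}.
Thus $I_F(y)=\inf_{f\in\mathcal{F}}I_f(y)$. With \eqref{eq:cramer}, this
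proves (i) and (ii).

\subsubsection*{Step 3: Infinite values}

Only measures $\alpha\ll\ell$ have finite entropy. Under \eqref{A:ext} we have
$h>c(B_1)/3$ and $h_l<c(0)$ almost everywhere. So such measures satisfy
$c(B_1)/3<\Phi(\alpha)\le\Psi(\alpha)<c(0)$. Next, adding the inequalities
$g_wc_{l+1}c_{l+2}\le w_lc_1c_2c_3$ over $l$ gives $g_w\le L$ on $\Omega$.
Under the first inequality of \eqref{A:harm}, it follows that
$\Phi(\alpha)\le\alpha(L)<c(0)/3$. This proves (iii).\qed

\subsection{Proof of Proposition \ref{prop:compare}(ii) and (iii)}

Neither this subsection nor the counterexamples are needed for the three
theorems.

For (ii), note that $\oL{}'$ increases from $\gamma>0$ to $c(0)$ on
$[0,\infty)$. So $\oJ(y)=\theta y-\oL(\theta)$ for some $\theta>0$. If a
coordinate of $w$ vanishes, then $\Lambda_w(\theta)=0<\oL(\theta)$. Otherwise,
strict convexity gives $e^{\theta g_w}<\sum_lw_le^{\theta h_l}$ wherever
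$h>0$, that is, almost everywhere, and again $\Lambda_w(\theta)<\oL(\theta)$.
Since $\Sigma$ is compact,
$J(y)\ge\theta y-\max_w\Lambda_w(\theta)>\oJ(y)$.

For (iii), recall that $c_1$ and $c_2$ agree on the common side of $\T_1$ and
$\T_2$ and are Lipschitz near it, and that $c(0)>0$. Considering a thin strip
along that side, close to $0$, we find $\kappa>0$ such that
\[
\ell\bigl(\{x\in\T_l:c_l(x)\ge c(0)/2,\
c_{l+1}(x)\le(1+\varepsilon)c_l(x)\}\bigr)\ge\kappa\varepsilon,
\qquad0\le\varepsilon\le1,
\]
for $l=1$, and then for all $l$ by rotation. Given $w\in\Sigma$, let
$\delta=\max_lw_l-\min_lw_l$ and choose $l$ with $w_l-w_{l+1}\ge\delta/2$. The
nonnegative function $d_w=\sum_{l'}w_{l'}h_{l'}-g_w$ is at least
$c(0)\delta/8$ on the above set with $\varepsilon=\delta/4$. Hence
$\ell(d_w)\ge\kappa'\delta^2$, where $\kappa'=\kappa c(0)/32$.

Let $0\le\theta\le1/K$. By rotation invariance,
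\[
\ell\bigl(e^{\theta h}(g_w-h)\bigr)=-\ell(e^{\theta h}d_w)
\le-\kappa'\delta^2.
\]
Using $|g_w-h|\le K\delta$ and $e^z\le1+z+z^2$ for $|z|\le1$, we get
\[
\ell(e^{\theta g_w})-\ell(e^{\theta h})
\le\theta\delta^2(eK^2\theta-\kappa').
\]
So there is $\theta_0>0$ such that $\Lambda_w(\theta)\le\Lambda(\theta/3)$ for
all $w$ and all $\theta\in[0,\theta_0]$. For such $\theta$ and
$3y=\Lambda'(\theta/3)$,
\[
\Lambda_w^*(y)\ge\theta y-\Lambda(\theta/3)=\Lambda^*(3y),
\]
with equality for equal weights. Since $c$ is continuous and not constant on
$\T_1$, the function $\Lambda'$ is strictly increasing, and these values of
$y$ fill a right neighborhood of $\gamma$. For $y\le\gamma$ the claim is part
of Theorem \ref{th:ldp}.\qed

\section{Model extension: random costs}\label{sec:ext}

Suppose that the cost vectors of the objects are independent, with a common
law $\nu$ on $[0,K]^3$. Assume that $\nu$ is invariant under the cyclic shift
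of coordinates and that the smallest coordinate is almost surely unique.
Replace $\ell$ by $\nu$, the rotation by the shift, $c_l$ by the $l$th
coordinate, and $\T_l$ by the set where that coordinate is strictly the
smallest. Again $\Omega$ is Polish, the cells are open and closed in it, and
the $c_l$ are continuous. The proofs of Theorems \ref{th:lln}, \ref{th:clt}
and \ref{th:ldp}(i), (ii) use nothing else, so they apply unchanged.

Taking for $\nu$ the law of $(c_1,c_2,c_3)(X_1)$ shows that \eqref{A:cont} can
be dropped from Theorem \ref{th:ldp}. The extension also covers the random
cost model of \cite[Section 5.2]{BT} when the costs are bounded. The central
limit theorem and the LDP for that model were left open there.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{le:dual}}

Let $\mathcal{P}$ be the polytope of nonnegative $n\times3$ matrices whose
rows sum to $1$, and let
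$\widetilde\rho_n=\min_{A\in\mathcal{P}}\rho_n(A)\le\rho_n$. By von Neumann's
minimax theorem for a bilinear function on a product of two polytopes,
\[
\widetilde\rho_n
=\min_{A\in\mathcal{P}}\max_{w\in\Sigma}\sum_{k,l}w_la_{kl}c_l(X_k)
=\max_{w\in\Sigma}\min_{A\in\mathcal{P}}\sum_{k,l}w_la_{kl}c_l(X_k)
=\max_{w\in\Sigma}\sum_kg_w(X_k).
\]
Take an extreme point $A$ of the compact convex set of minimizers. It has at
most $n+3$ positive entries. Otherwise, some nonzero perturbation of those
entries would preserve the $n$ row sums and the three bin loads, and a small
multiple of it could be both added to and subtracted from $A$. Every row has a
positive entry, so at most three rows have more than one. Placing the
corresponding objects in arbitrary bins raises the load by at most $3K$.\qed

\subsection{A cost function for which the central limit theorem fails}

Let
\[
u(x)=\min(|x-B_2|,|x-B_3|)-|x-B_1|,\qquad c=\max(u,-2u).
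\]
This cost is Lipschitz and symmetric, so \eqref{A:sym} holds. If the distances
from $x$ to the three bins are $r\le r'\le r''$, the respective costs are
\[
r'-r,\qquad 2(r'-r),\qquad 2(r''-r).
\]
Hence \eqref{A:order} holds, $\gamma>0$, and \eqref{A:tie} fails for
$\varepsilon=1$. By Theorem \ref{th:clt}(ii), the conclusion of
\cite[Theorem 1.2]{BT} is false for this cost.

\subsection{A cost function for which $J_0$ is not the rate function}

We prove Proposition \ref{prop:compare}(i). Put $r_l=|x-B_l|/|B_1|$ and
$t=|x|/|B_1|$. Fix $s\ge1$ so large that $s\int_{\T_2}(r_1-1)_+\,dx>1/3$. For
$p\ge16s$, let $c=f(r_1)$, where
\[
f(r)=\begin{cases}\frac14+\frac34r^p,&0\le r\le1,\\
1+s(r-1),&r\ge1.\end{cases}
\]
The function $f$ is Lipschitz and strictly increasing, and $c(0)=1$. So the
level sets of $c$ are null, and \eqref{A:order}--\eqref{A:cont} hold. The
choice of $s$ gives the second inequality of \eqref{A:harm}.

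The closure of $\T_1$ is a quadrilateral. At its vertices, $(r_1,t)$ equals
$(1,0)$, $(0,1)$ or $(\sqrt3/2,1/2)$, so the convex function $r_1+t/4$ is at
most $1$ on it. This gives \eqref{A:ext}. It also gives
$r_1^p\le e^{-pt/4}\le(1+4st)^{-1}$ on the quadrilateral. Since
$r_2,r_3\le1+t$, we obtain there
\[
\frac1{c_1}+\frac1{c_2}+\frac1{c_3}
\ge\frac{1+4st}{1+st}+\frac2{1+st}>3\qquad\mbox{for }x\ne0.
\]
By rotation, the first inequality of \eqref{A:harm} holds on
$\T\setminus\{0\}$.

The set $U=\{x\in\T:r_2>1,\ r_3>1\}$ is a neighborhood of $B_1$ in $\T$ that
does not depend on $p$. On $U$, each of $4c_1$, $c_2$ and $c_3$ is at least
$1$. If all objects fall in $U$, adding the bin loads with weights $4,1,1$
shows that $6\rho_n\ge n$. Therefore
\begin{equation}\label{eq:cluster}
P(\rho_n/n\ge1/6)\ge\ell(U)^n.
\end{equation}
On the other hand, fix $\theta>-4\log\ell(U)$. As $p\to\infty$, the cost tends
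boundedly to $1/4$ on $\T_1$, so $\Lambda(\theta)\to\theta/4$. For large $p$,
\[
\inf_{y\ge1/6}J_0(y)\ge\theta/2-\Lambda(\theta)>-\log\ell(U).
\]
The large deviation upper bound with rate function $J_0$ would then contradict
\eqref{eq:cluster}.\qed

\medskip
The argument of \cite{BT} breaks down in Step 4 of the proof of Theorem
1.3(i). That step minimizes the entropy of a probability density
$f_1+f_2+f_3$, with $f_l\ge0$, under the constraints $\ell(c_lf_l)=y$, and
finds the value $\Lambda^*(3y)$. For $\gamma<y<c(0)/3$ the minimum is in fact
$0$. By the second inequality of \eqref{A:harm}, the functions
$f_l=(1-q)\one_{\T_l}+q\one_{\T_{l+1}}$ meet the constraints for a suitable
$q\in(0,1)$, and their sum is $1$ almost everywhere.

\end{document}
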